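\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Noetherianity for varieties of ordered tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study polynomial parameterizations that respect the monoid of
increasing maps $\NN\to\NN$, but not necessarily the infinite symmetric
group. We prove a dichotomy. Either the points of the image closure have
bounded tensor rank, in which case finitely many orbits of equations
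define it and all of its powers are topologically Noetherian; or already
its square is not Noetherian. Every monomial map to a single row of
variables is of the first kind.

This finiteness is only set-theoretic: the kernel of
$y_{ijk}\mapsto z_i^8z_j^5z_k^6$, $i<j<k$, is not generated by finitely
many orbits. That answers a question of Draisma, Eggermont, Krone, and
Leykin. It also shows that a symmetric toric ideal need not have a finite
equivariant Gr\"obner basis for every compatible monomial order.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:Intro}

Many finiteness theorems for symmetric families of varieties rest on
Cohen's theorem: a polynomial ring in finitely many infinite rows of
variables is Noetherian up to the monoid $\Inc(\NN)$ of strictly
increasing maps $\NN\to\NN$ \cite{Cohen,HS}. Varieties of matrices or
tensors have coordinates with several indices, and for them more work is
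needed. Draisma, Eggermont, Krone, and Leykin \cite{DEKL} treated monomial
maps to Cohen's ring that respect the symmetric group $\Sym(\NN)$. They
proved that such a map has a finitely generated kernel and a Noetherian
image, up to symmetry. Draisma, Eggermont, Farooq, and Meier \cite{DEFM}
obtained the set-theoretic version for all $\Sym(\NN)$-equivariant
polynomial maps.

Unlike Cohen's theorem, these two results assume the full symmetric group.
So they do not apply when the indices are ordered, as instants of time
are. For maps that respect only $\Inc(\NN)$, an example of Krasilnikov
shows that the image need not be Noetherian \cite{HS}, and the closing
remark of \cite{DEKL} asks whether the kernel of a monomial map is still
finitely generated. In this paper we show that it is not, and we determine
exactly when the topological Noetherianity of \cite{DEFM} survives for a
variety together with its powers.

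Let $K$ be an algebraically closed field, let $\NN=\{0,1,2,\ldots\}$, and
put $[n]:=\{0,\ldots,n-1\}$. Fix positive integers $m$, $N$, and $k_p$ for
$p\in[N]$. Let $Y$ be the set of variables $y_{p,J}$, where $p\in[N]$ and
$J=(j_0<\cdots<j_{k_p-1})$ is an \emph{increasing} tuple of natural
numbers. Let $Z=\{z_{ij}\mid i\in[m],\,j\in\NN\}$, and write $z_j$ for the
$j$-th column of $Z$. The monoid $\Inc(\NN)$ acts on the entries of $J$
and on the column index $j$. An $\Inc(\NN)$-equivariant homomorphism of
$K$-algebras $\phi:K[Y]\to K[Z]$ has the form
\[ \phi(y_{p,J})=f_p(z_{j_0},\ldots,z_{j_{k_p-1}}) \]
for polynomials $f_p$. We assume that
\begin{equation}\label{eq:star}
\text{every monomial of $f_p$ involves each of its $k_p$ columns.}
\tag{$*$}
\end{equation}
A ring with an action of $\Inc(\NN)$ is \emph{topologically
$\Inc(\NN)$-Noetherian} if its stable radical ideals satisfy the ascending
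chain condition.

Let $Y_n$ consist of the variables with all indices in $[n]$. We call the
points $v=(v_{p,J})$ of $K^{Y_n}$ \emph{ordered tensors}. The map $\phi$
gives a polynomial map $K^{m\times n}\to K^{Y_n}$. The closure $V_n$ of its
image is the zero set of $\ker\phi\cap K[Y_n]$. The \emph{rank} of $v$ is
the least $s$ for which there are scalars $x_{p,c,l,j}$ with
\begin{equation}\label{eq:rank}
v_{p,J}=\sum_{c\in[s]}\ \prod_{l\in[k_p]}x_{p,c,l,j_l}
\qquad\text{for all $p$ and all increasing $J$.}
\end{equation}
Points of the image have bounded rank, but points of its closure need not.
The obstruction is a nonnegative integer, the \emph{oscillation} of $v$
(Definition~\ref{de:osc}). It records how often the rank of $v$ across a
cut of the index set drops as the cut moves from left to right.

\begin{thm}[Main Theorem]\label{thm:main}
For $\phi$ as above, the following are equivalent.
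\begin{enumerate}
\item[(a)] The rank is bounded on $\bigcup_nV_n$.
\item[(b)] The oscillation is bounded on $\bigcup_nV_n$.
\item[(c)] Every tensor power of $\im\phi$ is topologically
$\Inc(\NN)$-Noetherian.
\item[(d)] The ring $\im\phi\otimes_K\im\phi$ is topologically
$\Inc(\NN)$-Noetherian.
\end{enumerate}
If they hold, then $\ker\phi$ is the radical of an ideal generated by
finitely many $\Inc(\NN)$-orbits.
\end{thm}

We call $\phi$ \emph{tame} if it satisfies these conditions. In the proof,
\eqref{eq:star} is needed only for (d)$\Rightarrow$(b).

If $\phi$ is monomial, then $\phi(y_{p,J})=\prod_l z_{j_l}^{u_{p,l}}$ for
nonzero vectors $u_{p,l}\in\NN^m$, and we can be more explicit.

\begin{thm}\label{thm:monomial}
Let $\phi$ be monomial. If for each $p$ the vectors $u_{p,l}$,
$l\in[k_p]$, are proportional, then $\phi$ is tame. In particular, $\phi$
is tame whenever $m=1$. For $N=1$, proportionality is also necessary.
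\end{thm}

These theorems cannot be improved in the following directions.

\begin{enumerate}
\item The radical is needed. The map $y_{ijk}\mapsto z_i^8z_j^5z_k^6$,
$i<j<k$, is tame, but its kernel is not generated by finitely many orbits
(Theorem~\ref{thm:856}). Here $m=N=1$. For such maps three indices are the
fewest possible (Proposition~\ref{prop:two}).

\item Without tameness, even finite generation up to radical can fail. It
does so for a monomial map with $m=2$ and all $k_p=2$
(Proposition~\ref{prop:tworows}).
\end{enumerate}

We record three consequences.

\begin{enumerate}
\item Consider the maps
$y_{j_0\ldots j_{k-1}}\mapsto z_{j_0}^{a_0}\cdots z_{j_{k-1}}^{a_{k-1}}$
with positive exponents. On tuples of distinct indices their kernels are
finitely generated up to symmetry, as conjectured in \cite{AH} and proved
in \cite{DEKL}. On increasing tuples the same statement is true up to
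radical for all exponents, and false for the ideals themselves.

\item By condition (a), a tensor product of tame maps is tame. A
$\Sym(\NN)$-equivariant map satisfying \eqref{eq:star} is tame, since
\cite{DEFM} gives (d) for it. So symmetric parameterizations can be
combined with those of Theorem~\ref{thm:monomial}, and every stable closed
subvariety of the product is cut out by finitely many orbits of equations.

\item Krone \cite{Krone} proved that the symmetric toric ideals of
\cite{DEKL} have finite equivariant Gr\"obner bases for suitable monomial
orders. The case of an arbitrary compatible order, raised in
\cite[Section 5]{DEKL}, was left open there. We show that a finite basis
need not exist (Corollary~\ref{cor:GB}). So the na\"ive procedure of
\cite[Section 6]{DEKL} does not always terminate.
\end{enumerate}

The strategy of enclosing a variety in a finitely defined one that is
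covered by Cohen's space comes from \cite{Draisma,DEFM}. In \cite{DEFM} the
cover is found by completing off-diagonal tensors whose flattenings have
bounded rank. For ordered tensors no such completion theorem holds, and
oscillation measures its failure. We stress that the Main Theorem concerns
a variety together with its square. We do not characterize Noetherianity
of $\im\phi$ alone, or finite generation of $\ker\phi$.

Section~\ref{sec:Reduction} defines oscillation and bounds rank in terms
of it. Section~\ref{sec:Noetherianity} proves the Main Theorem, and
Section~\ref{sec:Monomial} proves Theorem~\ref{thm:monomial}. In
Section~\ref{sec:Relations} we turn to the ideals themselves and to
Gr\"obner bases. Section~\ref{sec:Example} contains the example in two
rows.

\section{Reduction to tensors of bounded rank}\label{sec:Reduction}

It is convenient to allow any finite set $S\subseteq\RR$ as an index set.
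The increasing bijection $[|S|]\to S$ then defines ordered tensors on $S$
and the variety $V_S$. For $T\subseteq S$, restriction maps $V_S$ into
$V_T$, and extension by zero maps $V_T$ into $V_S$. On the images of the
parameterizations this follows by deleting columns or, using
\eqref{eq:star}, by inserting zero columns. It passes to the closures by
continuity.

Fix $p$ and $0<l<k_p$. A \emph{prefix} is an increasing $l$-tuple and a
\emph{suffix} is an increasing $(k_p-l)$-tuple. We write $P<Q$ if the
prefix $P$ ends before the suffix $Q$ begins. An ordered tensor $v$
determines a partially filled matrix, its $(p,l)$-\emph{flattening}, with
the entry $v_{p,PQ}$ in position $(P,Q)$ whenever $P<Q$. For $t\in\RR$, the
prefixes with all entries $<t$ and the suffixes with all entries $>t$
label a completely filled submatrix. Let $\rho_{p,l}(v,t)$ be its rank, and
for $r\geq1$ set
\[ \Omega_{p,l,r}(v):=\{t\in\RR\mid \rho_{p,l}(v,t)\geq r\}. \]

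By a \emph{minor} we mean the determinant of a completely filled square
submatrix. Its \emph{window} is the open interval $(i,j)$, where $i$ is the
largest index in its row labels and $j$ is the smallest index in its
column labels. Thus $\Omega_{p,l,r}(v)$ is the union of the windows of the
$r\times r$ minors that do not vanish at $v$. This set can only shrink
under restriction, and extension by zero does not change it.

\begin{de}\label{de:osc}
The \emph{oscillation} of $v$ is
\[ \osc(v):=\max_{p,l}\ \sum_{r\geq1}
\#\{\text{connected components of }\Omega_{p,l,r}(v)\}. \]
If all $k_p$ equal $1$, we put $\osc(v):=0$.
\end{de}

Let $r_0$ be the largest number of monomials in any $f_p$. Each monomial
contributes a matrix of rank at most one to a flattening. Hence all minors
of size $r_0+1$ lie in $\ker\phi$, and
\begin{equation}\label{eq:r0}
\Omega_{p,l,r}(v)=\emptyset\qquad\text{for $v\in V_S$ and $r>r_0$.}
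\end{equation}

Large oscillation is always visible on few indices. Put $k:=\max_pk_p$.

\begin{lm}\label{lm:local}
If every restriction of $v$ to at most $k(s+1)^2$ indices has oscillation
at most $s$, then $\osc(v)\leq s^2$.
\end{lm}

\begin{proof}
A nonzero minor of size $s+1$ involves at most $k(s+1)$ indices, and the
restriction to these would have oscillation at least $s+1$. So
$\Omega_{p,l,r}(v)$ is empty for $r>s$.

Suppose that $r\leq s$ and that $\Omega_{p,l,r}(v)$ has more than $s$
components. In each of $s+1$ components choose the window of a nonzero
$r\times r$ minor. Let $v'$ be the restriction of $v$ to the at most
$kr(s+1)$ indices of these minors. The set $\Omega_{p,l,r}(v')$ contains
the chosen windows and lies in $\Omega_{p,l,r}(v)$. So it has more than $s$
components, a contradiction.
\end{proof}

Next we fill in a single flattening. The following is one inequality in
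the minimal rank formula for block triangular partial matrices; see
Woerdeman \cite{Woerdeman}. We include a proof.

\begin{lm}\label{lm:matrix}
Every flattening of $v\in K^{Y_n}$ can be completed to a matrix of rank at
most $\osc(v)$.
\end{lm}

\begin{proof}
Fix $p,l$ and abbreviate $\rho(t):=\rho_{p,l}(v,t)$. List the suffixes so
that their first entries weakly decrease. Call $Q$ a \emph{pivot} if, on
the rows $P<Q$, its column is not in the span of the columns listed before
it. Those columns are filled on these rows.

The number of pivots with first entry $j$ is $\rho(j-\frac12)-\rho(j)$.
This is also the number of $r$ for which $j$ is the right endpoint of a
component of $\Omega_{p,l,r}(v)$. So there are at most $\osc(v)$ pivots
$Q_c$.

By induction along the list, for each suffix $Q$ there are scalars
$\lambda_c(Q)$, zero for the pivots listed after $Q$, such that
\[ v_{p,PQ}=\sum_c\lambda_c(Q)\,v_{p,PQ_c}\qquad\text{for all }P<Q. \]
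Here we read $v_{p,PQ_c}$ as $0$ unless $P<Q_c$. The induction works because
the set of rows $P<Q$ shrinks along the list. The right-hand side is
defined for all $P$ and $Q$, and it is the required completion.
\end{proof}

\begin{prop}\label{prop:rank}
If $s\geq1$ and $\osc(v)\leq s$, then $v$ has rank at most $s^{k-1}$.
\end{prop}

\begin{proof}
We may treat each $p$ separately. By Lemma~\ref{lm:matrix} it suffices to
prove the following: if an array $(v_J)$, labelled by increasing
$d$-tuples, has a completion of rank at most $s$ for each of its
flattenings, then its rank is at most $s^{d-1}$. This is clear for $d=1$,
and we use induction on $d$.

Take such a completion of the flattening with $l=d-1$. Its columns are
labelled by single indices. Let the $j_c$ label the columns that are not in
the span of the columns to their right. There are at most $s$ of these,
and
\[ v_{Pj}=\sum_c\lambda_c(j)\,v_{Pj_c}\qquad\text{for all }P<j, \]
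with $\lambda_c(j)=0$ for $j>j_c$.

The slice $P\mapsto v_{Pj_c}$ is an array labelled by the increasing
$(d-1)$-tuples in $[j_c]$. Its flattenings are submatrices of flattenings
of $v$. By induction it is a sum of $s^{d-2}$ products as in
\eqref{eq:rank}. Extend the factors of these products by zero to the
indices $\geq j_c$, and substitute in the displayed formula.
\end{proof}

\section{Noetherianity and its failure}\label{sec:Noetherianity}

We use Cohen's theorem in the following form \cite[Theorem 1.1]{HS}: if
$X=\{x_{ij}\mid i\in[M],\,j\in\NN\}$, then every $\Inc(\NN)$-stable ideal
of $K[X]$ is generated by finitely many orbits.

\begin{prop}\label{prop:Cohen}
Let $I_0\subseteq K[Y]$ be an $\Inc(\NN)$-stable ideal and let $s\in\NN$.
Suppose that for every $n$ all zeros of $I_0\cap K[Y_n]$ have rank at most
$s$. Then every stable radical ideal $I\supseteq I_0$ is the radical of an
ideal generated by $I_0$ and finitely many orbits. Consequently $K[Y]/I_0$
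is topologically $\Inc(\NN)$-Noetherian.
\end{prop}

\begin{proof}
Regard the $x_{p,c,l,j}$ in \eqref{eq:rank} as a set $X$ of variables. That
formula defines an equivariant homomorphism $\psi:K[Y]\to K[X]$. By Cohen's
theorem there is a finite set $G\subseteq I$ such that the orbits of
$\psi(G)$ generate the same ideal as $\psi(I)$.

Given $f\in I$, write $\psi(f)=\sum_ih_i\,\psi(\pi_ig_i)$ with $g_i\in G$
and $\pi_i\in\Inc(\NN)$. Take $n$ larger than all indices that occur in
$f$, the $h_i$, and the $\pi_ig_i$. Any common zero of $I_0\cap K[Y_n]$ and
the $\pi_ig_i$ has the form \eqref{eq:rank}, so $f$ vanishes there. By the
Nullstellensatz, a power of $f$ lies in the ideal generated by $I_0$ and
the $\pi_ig_i$. This proves the first statement. For the second, apply the
first to the union of an ascending chain.
\end{proof}

In the other direction, we interlace two points of large oscillation like
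two courses of bricks.

\begin{prop}\label{prop:bricks}
If the oscillation is unbounded on $\bigcup_nV_n$, then
$\im\phi\otimes\im\phi$ is not topologically $\Inc(\NN)$-Noetherian.
\end{prop}

\begin{proof}
By \eqref{eq:r0} there are fixed $p,l,r$ for which the number of components
of $\Omega:=\Omega_{p,l,r}$ is unbounded. In this proof all minors are
$r\times r$ minors of the $(p,l)$-flattening.

For $e\in\NN$, let $I_e\subseteq\im\phi\otimes\im\phi$ be the ideal
generated by the images of all products of the following kind. Choose
indices $c<c'$, and multiply
\begin{itemize}
\item a variable involving $c$ from each of the two tensor factors,
\item a variable involving $c'$ from each of the two tensor factors, and
\item at most $e$ minors, each from either factor, whose windows cover the
open interval $(c,c')$.
\end{itemize}
These conditions depend only on the relative order of the indices. So the
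$I_e$ form an ascending chain of stable ideals. We show that their
radicals do not stabilize.

Fix $q\geq1$, and take a point of some $V_n$ for which $\Omega$ has at least
$2q+3$ components. In every second component choose the window of a
nonzero minor. This gives $q+2$ windows with disjoint closures. The closed
gap between two consecutive ones contains a point outside $\Omega$.

Make two copies $v,v'$ of this point by relabelling its indices with real
numbers, preserving their order. For $v$, move $q+1$ consecutive chosen
windows to
\[ (0,3),\ (4,7),\ \ldots,\ (4q,4q+3). \]
For $v'$, move the $q+2$ chosen windows to
\[ (0,1),\ (2,5),\ (6,9),\ \ldots,\ (4q-2,4q+1),\ (4q+2,4q+3). \]
Move all other indices of both copies to pairwise distinct non-integers.
The two index sets then meet exactly in $\{0,4q+3\}$. Extend $v$ and $v'$ by
zero to the union of these sets. After identifying that union with an
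initial segment of $\NN$ and extending by zero again, $(v,v')$ is a
$K$-point of $\im\phi\otimes\im\phi$. We continue to use the real labels.

The $2q+3$ displayed windows cover $(0,4q+3)$. Every row and column of a
nonzero minor has a nonzero entry, so each of $0$ and $4q+3$ occurs in a
nonzero coordinate of $v$ and in one of $v'$. Hence some generator of
$I_{2q+3}$ does not vanish at $(v,v')$.

Conversely, suppose that a generator of $I_e$ does not vanish at $(v,v')$.
Then $c=0$ and $c'=4q+3$. A window of a nonzero minor of $v$ contains none
of the gaps $[4a+3,4a+4]$, $0\leq a<q$. A window of a nonzero minor of $v'$
contains none of the gaps $[4a+1,4a+2]$, $0\leq a\leq q$. So each such
window meets $(0,4q+3)$ in an interval of length at most $5$, and
$5e\geq4q+3$.

Thus $\sqrt{I_e}$ does not contain $I_{2q+3}$ once $4q+3>5e$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{prop:rank} gives (b)$\Rightarrow$(a). A tensor power of
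$\im\phi$ is the image of the map given by several copies of $\phi$ in
disjoint sets of variables. The varieties of that map are powers of the
$V_n$, so they inherit (a). Proposition~\ref{prop:Cohen}, with $I_0$ the
kernel, therefore gives (a)$\Rightarrow$(c). The implication
(c)$\Rightarrow$(d) is trivial, and (d)$\Rightarrow$(b) is
Proposition~\ref{prop:bricks}.

Now let $s\geq1$ bound the oscillation on all $V_n$, and put
$n_0:=k(s+1)^2$. Let $I_0$ be the ideal generated by the orbits of
$\ker\phi\cap K[Y_{n_0}]$. By Hilbert's basis theorem, finitely many orbits
suffice. If $v$ is a zero of $I_0\cap K[Y_n]$, then its restriction to any
set $S$ of at most $n_0$ indices lies in $V_S$. By Lemma~\ref{lm:local} and
Proposition~\ref{prop:rank}, $v$ has rank at most $s^{2(k-1)}$. The last
assertion follows from Proposition~\ref{prop:Cohen} with $I=\ker\phi$.
\end{proof}

\begin{re}
By Lemma~\ref{lm:local}, $\phi$ is tame if and only if, for some $s$, the
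oscillation is at most $s$ on the $V_n$ with $n\leq k(s+1)^2$. So tameness,
when it holds, has a finite-dimensional certificate.
\end{re}

\section{Tameness of monomial maps}\label{sec:Monomial}

Let $\phi$ be monomial. Then $r_0=1$, so only the sets $\Omega_{p,l,1}(v)$
matter. Such a set is the union of the windows $(j_{l-1},j_l)$ of the
tuples $J$ with $v_{p,J}\neq0$.

We use the standard description of supports in an affine toric variety;
see \cite[Chapter 7]{MS}. A set of variables is the support of a point of
$V_n$ if and only if some linear form on $\RR^{m\times n}$ vanishes on the
exponents of their images and is positive on those of all other variables.

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
For sufficiency, fix $v\in V_n$, $p$, and $l$, and write $d:=k_p$. We have
$u_{p,c}=a_cu$ for a vector $u$ and positive numbers $a_c$. Evaluating a
linear form as above on $u$, placed in each column in turn, gives a
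function $w:[n]\to\RR$. The \emph{weight} $\sum_ca_cw(j_c)$ of every
increasing tuple $J$ is nonnegative, and it is zero exactly when
$v_{p,J}\neq0$. Write the weight as $\alpha(J)+\beta(J)$, where $\alpha$ is
the sum over $c<l$ and $\beta$ is the sum over $c\geq l$.

Suppose that $\Omega_{p,l,1}(v)$ has at least $2^{d+1}-2$ components. For
each component choose a tuple of weight zero whose window lies in it. We
build nested intervals of integers $T_0=[n]\supseteq T_1\supseteq\cdots$.
Let $t_i$ minimize $w$ on $T_i$. Of the two parts of $T_i$ strictly to the
left and to the right of $t_i$, let $T_{i+1}$ be one that contains both
endpoints of the largest number of chosen windows. At most two chosen
windows have $t_i$ in their closure. So by induction $T_i$ contains both
endpoints of at least $2^{d+1-i}-2$ of them. In particular, $T:=T_{d-1}$
contains the endpoints of the windows of two chosen tuples $J$ and $J'$.
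Say that the window of $J$ is on the left.

The prefix of $J$ followed by the suffix of $J'$ is an increasing tuple. Its
window meets two components, so its weight $\alpha(J)+\beta(J')$ is
positive. Since $J$ and $J'$ have weight zero, it follows that
\begin{equation}\label{eq:negative}
\alpha(J')+\beta(J)<0.
\end{equation}

Among the $d-1$ steps, either at least $l$ went to the right or at least
$d-l$ went to the left. The two cases are mirror images, so assume the
first. The minimizers at $l$ such steps are indices $s_0<\cdots<s_{l-1}$ to
the left of $T$, and $s_c$ minimizes $w$ on $\{s_c,\ldots,\max T\}$. Put
$i_c:=\min(j'_c,s_c)$ for $c<l$. Then
\[ i_0<\cdots<i_{l-1}<j_l\qquad\text{and}\qquad w(i_c)\leq w(j'_c). \]
So $(i_0,\ldots,i_{l-1},j_l,\ldots,j_{d-1})$ is an increasing tuple, and by
\eqref{eq:negative} its weight is negative. This contradiction shows that
the oscillation is less than $2^{k+1}$.

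For necessity, let $N=1$ and drop the index $p$. If the $u_c$ are not all
proportional, then $u_{l-1}$ and $u_l$ are linearly independent for some
$l$. All monomials $\phi(y_J)$ have the same degree. So the faces of the
convex hull of their exponents give supports of points of $V_n$.

Successively maximize the degree in the columns $0,1,\ldots,l-2$. This
selects the face on which $j_c=c$ for all $c<l-1$. In the same way, working
from the right, pass to the face on which also $j_c=n-k+c$ for all $c>l$.
For each of the remaining $n-k+2$ columns $t$, choose a linear form on
$\RR^m$ with the value $-t$ on $u_{l-1}$ and the value $t$ on $u_l$. On our
face the sum of these forms equals $j_l-j_{l-1}$, and we minimize it. The
resulting support has exactly $n-k+1$ windows, all of the form $(t,t+1)$.
They lie in distinct components, so the oscillation is unbounded.
\end{proof}

\section{Relations among ordered matchings}\label{sec:Relations}

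Now let $m=N=1$ and $\phi(y_J)=\prod_{l\in[k]}z_{j_l}^{a_l}$. As in
\cite{DEKL}, view $J$ as a matching of $[k]$ into $\NN$. To a monomial in
the $y_J$ attach the matrix $A\in\NN^{[k]\times\NN}$ in which $A_{lj}$
counts the factors with $j_l=j$. The image of the monomial under $\phi$ is
$\prod_jz_j^{b_j}$, where $b_j=\sum_la_lA_{lj}$.

Call a finitely supported matrix $A\in\NN^{[k]\times\NN}$ \emph{admissible}
if its row sums are equal and
\begin{equation}\label{eq:ballot}
\sum_{j\leq t}A_{lj}\ \leq\ \sum_{j<t}A_{l-1,j}
\qquad\text{for all }t\in\NN\text{ and }0<l<k.
\end{equation}
The next lemma is the usual straightening argument for distributive
lattices \cite{Hibi}.

\begin{lm}\label{lm:sorting}
The matrices of monomials are precisely the admissible matrices. Two
monomials with the same matrix are congruent modulo quadratic binomials of
$\ker\phi$.
\end{lm}

\begin{proof}
The matrix of a variable is admissible, and so is any sum of admissible
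matrices. Conversely, regard each row of an admissible $A$ as a multiset of
indices. By \eqref{eq:ballot}, the $i$-th smallest elements of the rows form
an increasing tuple. The product of the corresponding variables over all
$i$ has matrix $A$. It is the only such monomial whose tuples form a chain
in the componentwise order.

If a monomial contains incomparable tuples, replace them by their
componentwise minimum and maximum. This preserves the matrix and increases
the sum of $(\sum_lj_l)^2$ over all factors. So repeating it leads to the
chain.
\end{proof}

We first treat two indices. The case $(a,b)=(1,2)$ was found by computer
in \cite{DEKL}.

\begin{prop}\label{prop:two}
For positive integers $a,b$, the kernel of $y_{ij}\mapsto z_i^az_j^b$,
$i<j$, is generated by binomials of degree at most $(a+b)/\gcd(a,b)$, and
hence by finitely many $\Inc(\NN)$-orbits.
\end{prop}

\begin{proof}
We may assume that $\gcd(a,b)=1$. Let $A,A'$ be the matrices of two
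monomials with the same image. The $j$-th column of $A'-A$ is
$\delta_j(b,-a)$ for integers $\delta_j$ that sum to zero. We use induction
on $\sum|\delta_j|$, starting from Lemma~\ref{lm:sorting}.

After exchanging $A$ and $A'$ if necessary, there are $s<e$ with
$\delta_s>0>\delta_e$. The first monomial then has $a$ factors with second
index $s$ and $b$ other factors with first index $e$. Let $B$ be the matrix
of their product. Add $(b,-a)$ to column $s$ of $B$ and subtract it from
column $e$. The entries stay nonnegative and the row sums do not change.
The partial sums of row $0$ do not decrease, and those of row $1$ do not
increase. So the new matrix is admissible. This gives a relation of degree
$a+b$, and applying it lowers $\sum|\delta_j|$ by $2$.
\end{proof}

\begin{thm}\label{thm:856}
The kernel of $y_{ijk}\mapsto z_i^8z_j^5z_k^6$, $i<j<k$, is not generated in
bounded degree. In particular, it is not generated by finitely many
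$\Inc(\NN)$-orbits.
\end{thm}

\begin{proof}
For $q\geq1$, let $(b_j)$ be the sequence
\[ 8,8,8,5,16,\quad
\underbrace{20,8,8,8,20,6,6}_{\text{repeated $q$ times}},\quad
16,5,5,6,6,6,6, \]
followed by zeros. We determine all admissible matrices with this image.
The columns $(\alpha,\beta,\gamma)$ with $8\alpha+5\beta+6\gamma=b_j$ are as
follows.
\[
\begin{array}{c|ccccc}
b_j&8&5&6&16&20\\ \hline
&(1,0,0)&(0,1,0)&(0,0,1)&(2,0,0)&(0,4,0)\\
&&&&(0,2,1)&(1,0,2)
\end{array}
\]
Read a matrix from left to right, and keep track of a \emph{state}
$(c_1,c_2)$, where $c_l$ is the sum so far of row $l-1$ minus that of row
$l$. By \eqref{eq:ballot}, the next column is allowed exactly when
$\beta\leq c_1$ and $\gamma\leq c_2$. It leads to the state
$(c_1+\alpha-\beta,\,c_2+\beta-\gamma)$. The first and last states must be
$(0,0)$.

After $8,8,8,5$ the state is $(2,1)$. Both columns for $16$ are allowed, and
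they lead to $(0,2)$ and $(4,1)$. From either state every step of the
repeated block is forced:
\[
\begin{array}{ccccccccc}
(0,2)&\xrightarrow{20}&(1,0)&\xrightarrow{8,8,8}&(4,0)&
\xrightarrow{20}&(0,4)&\xrightarrow{6,6}&(0,2),\\[2pt]
(4,1)&\xrightarrow{20}&(0,5)&\xrightarrow{8,8,8}&(3,5)&
\xrightarrow{20}&(4,3)&\xrightarrow{6,6}&(4,1).
\end{array}
\]
The second $16$ takes $(0,2)$ to $(2,2)$, and it takes $(4,1)$ to $(2,2)$ or
$(6,1)$. The last six entries lead from $(2,2)$ to $(0,0)$, and from $(6,1)$
they do not.

So there are exactly two admissible matrices, and they differ in $2q+2$
columns. A binomial of degree $d$ changes at most $6d$ columns of the matrix
of a monomial. Hence binomials of degree $d<(2q+2)/6$ cannot connect
monomials having these two matrices.
\end{proof}

A monomial order is \emph{$\Inc(\NN)$-compatible} if $u<u'$ implies
$\pi u<\pi u'$ for all $\pi\in\Inc(\NN)$. An \emph{equivariant Gr\"obner
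basis} is a set whose orbits form a Gr\"obner basis.

\begin{cor}\label{cor:GB}
Let $Y'$ be the set of variables $y_{ijk}$ with $i,j,k\in\NN$ distinct, and
let $I\subseteq K[Y']$ be the kernel of the $\Sym(\NN)$-equivariant map
$y_{ijk}\mapsto z_i^8z_j^5z_k^6$. There is an $\Inc(\NN)$-compatible
monomial order for which $I$ has no finite equivariant Gr\"obner basis.
\end{cor}

\begin{proof}
Let $Y\subseteq Y'$ consist of the variables with $i<j<k$. Compare monomials
first by their degree in $Y'\setminus Y$. Break ties lexicographically, with
the variables ordered lexicographically by their triples. This is a
compatible monomial order. A polynomial whose leading monomial lies in
$K[Y]$ lies in $K[Y]$ itself, and $\Inc(\NN)$ preserves both $Y$ and
$Y'\setminus Y$. So if $G$ is an equivariant Gr\"obner basis of $I$, then
$G\cap K[Y]$ is one of $I\cap K[Y]$. By Theorem~\ref{thm:856}, $G$ is
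infinite.
\end{proof}

\section{An example in two rows}\label{sec:Example}

Take $m=2$ and four orbits of variables, each labelled by the pairs $i<j$.
Define $\phi$ by
\begin{align*}
p_{ij}&\mapsto z_{0i}^2z_{1i}\cdot z_{0j}z_{1j}^2,&
r_{ij}&\mapsto z_{1i}\cdot z_{0j}^3z_{1j},\\
q_{ij}&\mapsto z_{0i}^3z_{1i}^2\cdot z_{1j},&
s_{ij}&\mapsto z_{0i}z_{1i}^2\cdot z_{0j}^2.
\end{align*}

\begin{prop}\label{prop:tworows}
The kernel of this map is not the radical of an ideal generated by finitely
many $\Inc(\NN)$-orbits.
\end{prop}

\begin{proof}
Put $h_j:=z_{0j}z_{1j}$. Both $\phi(q_{ij})/\phi(p_{ij})$ and
$\phi(s_{ij})/\phi(r_{ij})$ equal $h_i/h_j$. So for every $n\geq1$ the kernel
contains
\[ g_n:=s_{0n}\prod_{j\in[n]}p_{j,j+1}-r_{0n}\prod_{j\in[n]}q_{j,j+1}. \]

For $0\leq j\leq n$ substitute $z_{0j}=\varepsilon^{6n+2-3j}\zeta_j$ and
$h_j=\varepsilon^{-1}\eta_j$, where $\zeta_j,\eta_j\in K^*$. Set all later
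columns to zero. Then $p_{ij}$ and $q_{ij}$ have order $3(j-i-1)$ in
$\varepsilon$, while $r_{ij}$ and $s_{ij}$ have order $3i+6(n-j)$. These
orders are nonnegative, so setting $\varepsilon=0$ gives a zero of
$\ker\phi$. Its only nonzero coordinates are those that occur in $g_n$, and
\[ p_{j,j+1}=\zeta_j\zeta_{j+1}^{-1}\eta_j\eta_{j+1}^2,\qquad
r_{0n}=\zeta_0^{-1}\zeta_n^2\eta_0\eta_n. \]
Given $\eta$, we can choose the ratios of the $\zeta_j$ so that all
$p_{j,j+1}=1$, and then scale $\zeta$ so that $r_{0n}=1$. Call the resulting
point $v(\eta)$. It has $q_{j,j+1}=\eta_j/\eta_{j+1}$ and
$s_{0n}=\eta_0/\eta_n$.

Fix $\lambda\in K\setminus\{0,1\}$. Let $v$ be the point with
$p_{j,j+1}=q_{j,j+1}=1$ for $j\in[n]$, with $r_{0n}=1$ and $s_{0n}=\lambda$,
and with all other coordinates zero. Then $g_n(v)\neq0$.

For $0\leq t\leq n$, take $\eta_j=\lambda$ for $j<t$ and $\eta_j=1$ for
$j\geq t$. Then $v$ and $v(\eta)$ agree in all coordinates that do not
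involve the index $t$. So every element of $\ker\phi$ that involves at most
$n$ indices vanishes at $v$. The elements of finitely many orbits involve
boundedly many indices. Hence for large $n$ they all vanish at $v$, and
$g_n$ is not in the radical of the ideal that they generate.
\end{proof}

\end{document}
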